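\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\perron}{\mathcal{L}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lnorm}[1]{\left\|#1\right\|_{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\title{Limits of ACIMs of piecewise expanding maps:\\ wells, weights and a sharp stability criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
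We describe the limits of absolutely continuous invariant measures (ACIMs) when the branches of an arbitrary piecewise $C^2$ expanding interval map are perturbed. The mass always gathers in finitely many almost invariant sets, and the passages between them converge to jump Markov processes. It follows that a map with a unique ACIM is ACIM stable if and only if an explicit finite matrix, built from its critical orbits, has spectral radius less than one. For perturbations that are continuous at the relevant critical points we determine the weights of the limit measure from local data, for orbits of any period and with arbitrary critical connections. Without continuity no local formula exists. These results extend the trichotomy of B\'alint and Kom\'alovics for turning fixed points, and supply a curvature term that is needed in their formula when the branches are nonlinear.
\end{abstract}

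\section*{Introduction}

Let $T_\e\to T$ be piecewise expanding maps of the interval, with absolutely continuous invariant probability measures (ACIMs) $\mu_\e$. This paper determines what the limits of $\mu_\e$ can be, and for which $T$ they must be absolutely continuous.

Keller \cite{Keller} proved stability under a uniform Lasota--Yorke inequality, and found W-shaped maps whose ACIMs converge to a Dirac mass. He conjectured that instability is always caused by small invariant neighbourhoods of a periodic turning point. Piecewise linear counterexamples were given in \cite{EM,LGBPE}. Li \cite{Li} found, in a piecewise linear family, a trichotomy governed by the harmonic mean of the two slopes at the fixed point, and Eslami and G\'ora \cite{EG} gave a sufficient condition for stability in terms of such means. Localization at periodic turning points under noise was studied in \cite{BlK}. The continuity results of Dobbs and Todd \cite{DT} assume that the critical relations of the limit map persist, which fails in the unstable families above.

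The closest work is that of B\'alint and Kom\'alovics \cite{BK}. They view a small box around a turning fixed point as a metastable state in the sense of \cite{GHW,DW}. Their Theorem~1 says that the limit is the Dirac mass, the ACIM of $T$, or a combination of the two given by a ratio of hole sizes. It assumes that the interior periodic critical points are turning fixed points, that no other critical orbit reaches them, and that the perturbation is of first order in $\e$. They leave periodic orbits to future work. They also ask whether instability forces the local expansion along the orbit to be at most one (Question~1), and whether a mixed limit always comes with a jump Markov process (Question~2).

We remove these restrictions.
\begin{itemize}
\item For every $T$ and every perturbation, $\mu_\e$ concentrates on finitely many almost invariant sets (Theorem~\ref{wells}). Thus the mechanism proposed by Keller is the only one, once ``invariant'' is replaced by ``almost invariant''.
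\item ACIM stability is equivalent to a finite spectral condition (Theorem~\ref{criterion}).
\item Under a local continuity assumption, the weights of the limit are given by sojourn times near a finite set (Theorem~\ref{weights}). This covers all continuous perturbations of every continuous map with a unique ACIM of full support. For an orbit of any period with one turning point we obtain a closed form (Theorem~\ref{closed}). It contains a second derivative term that is absent from \cite{BK} and can change the type of the limit.
\item Every mixed limit of ergodic ACIMs comes with a jump Markov process (Theorem~\ref{markov}).
\end{itemize}

Several ideas are borrowed. Graphs of critical orbits control the jumps of entropy and pressure in the work of Misiurewicz \cite{Mis} and Raith \cite{Raith}. Magnifying the box and balancing the flows through its holes are the ideas of \cite{BK}; we magnify at several scales at once, in the spirit of concentration compactness. Standard pairs and growth lemmas are as in \cite{CM}. The propagation of the jumps of a density along critical orbits is used in \cite{Baladi}, and hierarchies of time scales are familiar for finite Markov chains \cite{LX}. The main new estimates are Lemmas~\ref{growth}, \ref{variation} and \ref{exit}, whose constants do not depend on the lengths of the intervals of monotonicity of the iterates.

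Sections~\ref{sec:ass} and~\ref{sec:res} contain the assumptions and the results. Section~\ref{sec:tools} develops the tools and Sections~\ref{sec:p12}--\ref{sec:p5} contain the proofs. Two examples are given in Section~\ref{sec:ex}, and Section~\ref{sec:con} says what remains open.

Throughout, $\e$ runs through a sequence tending to zero and is only a label. The letter $C$ denotes constants independent of $\e$, $|A|$ is the Lebesgue measure of $A$, and $x^+=\max(x,0)$. The transfer operators of $T$ and $T_\e$ are $\perron$ and $\perron_\e$, and $\phi_\e$ is the density of $\mu_\e$, extended by zero to $\R$.

\section{Assumptions}\label{sec:ass}

\subsection*{The limit map}

\begin{enumerate}[label=(A\arabic*),start=0]
\item Let $I=[0,1]$, $\Cr=\{0=c_0<\dots<c_m=1\}$ and $Z_k=[c_{k-1},c_k]$. The map $T:I\to I$ agrees on the interior of $Z_k$ with a $C^2$ map $T_k$, and $|\D T_k|>1$ on $Z_k$.
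\end{enumerate}
The points of $\Cr$ are called critical. A \emph{turning point} is an interior critical point at which $T$ is continuous and changes monotonicity.

\begin{definition}
For each $k$ and each $x\in Z_k$, draw an edge $e:x\to T_k(x)$ of weight $w_e=|\D T_k(x)|^{-1}$. For a finite set $K\subset I$ let $M_K(x,y)=\sum_{e:x\to y}w_e$, where $x,y\in K$, and let $\rho(K)$ be the spectral radius of $M_K$. A \emph{class} is a strongly connected component of this graph that contains a closed path through a critical point. It is \emph{confining} if $\rho(K)\ge1$.
\end{definition}

Two edges leave an interior critical point and one edge leaves every other point. Hence only finitely many points lie on paths from $\Cr$ to $\Cr$. In particular there are finitely many classes, and each is finite. Also, a closed path from which $\Cr$ can be reached lies in a class.

\subsection*{The perturbation}

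\begin{enumerate}[label=(A\arabic*),start=1]
\item The maps $T_\e:I\to I$ satisfy (A0), with critical points $c_{\e,k}\to c_k$ and branches $T_{\e,k}$. All branches extend to $\R$ so that $T_{\e,k}-T_k\to0$ in $C^1(\R)$ and
\[
1<\lambda\le|\D T_{\e,k}|\le\Lambda,\qquad|\D^2T_{\e,k}|\le\Lambda .
\]
\end{enumerate}
Every $C^2$ perturbation in the sense of \cite{BK} is of this kind. We extend $T$ and $T_\e$ to $\R$ by their outermost branches. The following two conditions are assumed only where stated.
\begin{enumerate}[label=(A\arabic*),start=2]
\item $T$ has a unique ACIM $\mu$, with density $\phi$.
\item If $c_k$ belongs to a confining class, then $T_\e$ is continuous at $c_{\e,k}$.
\end{enumerate}
We never assume mixing, or that $T_\e$ has a unique ACIM.

\section{Results}\label{sec:res}

\subsection{Limit measure}

\begin{theorem}\label{wells}
Assume (A0) and (A1), and let $\mu_\e$ be any ACIM of $T_\e$. Along a subsequence there are a finite set $\St$ and disjoint sets $A_{\e,i}\subset I$, $i\in\St$, each a union of a bounded number of intervals, such that
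\[
\mu_\e(A_{\e,i})\to\pi_i>0,\qquad\sum_i\pi_i=1,\qquad|A_{\e,i}\setminus T_\e^{-1}A_{\e,i}|=o(|A_{\e,i}|).
\]
Let $\phi_{\e,i}$ be the density of $\mu_\e$ conditioned on $A_{\e,i}$. For each $i$ one of the following holds.
\begin{itemize}
\item[(E)] $\phi_{\e,i}$ converges in $L^1$ to an ergodic invariant density of $T$.
\item[(L)] $A_{\e,i}$ shrinks to a subset of a confining class. After its components are magnified by a common factor, $\phi_{\e,i}$ converges in $L^1$ to an ergodic invariant density of a piecewise affine expanding map.
\end{itemize}
In particular, every weak limit of $\mu_\e$ is the sum of an absolutely continuous $T$-invariant measure and a measure carried by the confining classes.
\end{theorem}

We call the sets $A_{\e,i}$ \emph{wells}, extended in case (E) and localized in case (L).

\begin{theorem}\label{criterion}
Under (A0) and (A2) the following are equivalent.
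\begin{enumerate}[label=(\alph*)]
\item $\mu_\e\to\mu$ weakly, for every perturbation satisfying (A1) and every choice of ACIMs.
\item $\phi_\e\to\phi$ in $L^1$, for every such perturbation and choice.
\item $\rho(K)<1$ for every class $K$.
\end{enumerate}
If (c) fails, then (a) fails for a perturbation of size $O(\e)$ in $C^2$. This perturbation can be taken continuous if all interior critical points of $T$ are turning points.
\end{theorem}

\begin{remark}
In the last case the classes are the periodic orbits that meet $\Cr$. For such an orbit $\Or$, of period $p$,
\[
\rho(\Or)^{-p}=\prod_{x\in\Or}\Big(\sum_{e\text{ leaving }x}w_e\Big)^{-1},
\]
which is the local expansion $Exp(\Or)$ of \cite{BK}. So $T$ is unstable exactly when some such orbit has $Exp(\Or)\le1$. Periodic points of $T_\e$ accumulate on every atom of the limit, because they are dense in the support of $\mu_\e$ \cite{DDDG}. For these maps, this answers \cite[Question 1]{BK} affirmatively and adds the converse.
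\end{remark}

\subsection{The weights}

Assume (A0)--(A3). Then $T$ is continuous at the points of the confining classes. These classes are therefore periodic orbits $\Or_1,\dots,\Or_q$, and no edge leads out of their union $\Or_*$. Let $\delta_{\Or_j}$ be the uniform probability on $\Or_j$.

Let $P$ be the postcritical set, that is, the set of endpoints of paths of positive length that start in $\Cr$. Let $\Oh\supset\Or_*$ be the finite set of points of $P$ from which $\Or_*$ can be reached. The set $H$ of \emph{infinitesimal holes} consists of the points outside $\Oh$ with an edge into $\Oh$. It is finite and disjoint from $P$. The density $\phi$ is continuous off $P$, as will be seen again in Section~\ref{sec:p3}.

Put $d_\e=\max_k(|c_{\e,k}-c_k|+\|T_{\e,k}-T_k\|_\infty)$ and choose any $r_\e\to0$ with $r_\e>0$ and $d_\e=o(r_\e)$. Let $U_\e$ and $U_{\e,j}$ be the closed $r_\e$-neighbourhoods of $\Oh$ and $\Or_j$, and let $\Omega_\e=\R\setminus\bigcup_jU_{\e,j}$. For $x\in I\setminus U_\e$, let $n_{\e,j}(x)$ be the number of visits of its $T_\e$-orbit to $U_{\e,j}$ before the first return to $I\setminus U_\e$. Define
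\[
R_{\e,j}=\int_{I\setminus U_\e}n_{\e,j}\,d\mu,\qquad G_{\e,j}=\int_{I\setminus U_\e}n_{\e,j}\,dx .
\]
These numbers depend only on $\phi$ near $H$ and on $T_\e$ near the finite set $\Oh\cup H$. Call $\mu_\e$ \emph{trapped} if $\alpha_\e:=\mu_\e(\Omega_\e)=0$. A trapped ergodic ACIM is carried by a single $U_{\e,j}$ and is weakly close to $\delta_{\Or_j}$. The next theorem deals with all the others.

\begin{theorem}\label{weights}
Assume (A0)--(A3), and let $\mu_\e$ be ergodic ACIMs that are not trapped. Then $R_{\e,j}<\infty$ for small $\e$, and
\begin{equation}\label{eq:weights}
\Lnorm{\alpha_\e^{-1}1_{\Omega_\e}\phi_\e-\phi}\to0,\qquad
\mu_\e(U_{\e,j})=\alpha_\e\big(R_{\e,j}+o(G_{\e,j})\big).
\end{equation}
Suppose that $G_{\e,j}=O(R_{\e,j})$ for all $j$, as is the case when $\phi>0$ on $H$, and in particular when $\mu$ has full support. Then
\begin{equation}\label{eq:formula}
\mu_\e-\frac{\mu+\sum_jR_{\e,j}\,\delta_{\Or_j}}{1+\sum_jR_{\e,j}}\xrightarrow{w}0 .
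\end{equation}
\end{theorem}

We now give the weights in closed form in the setting of \cite{BK}, with an arbitrary period.
\begin{enumerate}[label=(A\arabic*),start=4]
\item $\Or$ is an orbit of least period $p$ containing a turning point $a=c_k$. No other class is confining, and $\Or$ cannot be reached from, and does not contain, any other critical point. The branches converge in $C^2$, and $T_\e$ is continuous at $a_\e=c_{\e,k}$. With $I$ oriented so that $T^p$ has a local maximum at $a$, we have $\phi(a+)>0$ and $\xi_\e:=T_\e^p(a_\e)-a_\e>0$.
\end{enumerate}
Put $s_\pm=|\D T^p(a\pm)|$ and $h_0=(s_-^{-1}+s_+^{-1})^{-1}$, and define $h_\e$ in the same way from $T_\e^p$ at $a_\e$. Let
\[
\gamma=\frac{\D^2T^p(a-)}{2s_-^3}+\frac{\D^2T^p(a+)}{2s_+^3}.
\]

\begin{theorem}\label{closed}
Assume (A0)--(A4), and let $\mu_\e$ be ergodic ACIMs.
\begin{enumerate}[label=(\Roman*)]
\item If $h_0<1$, then $\mu_\e\xrightarrow{w}\delta_\Or$.
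\item If $h_0>1$, then $\phi_\e\to\phi$ in $L^1$.
\item If $h_0=1$ and $(h_\e-1)/(s_+\xi_\e)\to L\in[-\infty,\infty]$, then $\mu_\e\xrightarrow{w}\alpha\mu+(1-\alpha)\delta_\Or$, where
\[
\frac{\alpha}{1-\alpha}=\frac{(L-\gamma)^+}{p\,\phi(a+)} .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $p=1$, $\gamma=0$, $\xi_\e\sim c\e$ with $c>0$, and that both slopes increase in modulus linearly in $\e$. Then (III) is the formula of \cite[Theorem 1]{BK}. When $\gamma\ne0$, cases (I) and (III) of that theorem need the correction above; see Section~\ref{sec:curv}.
\end{remark}

\subsection{Jump Markov process}

We return to the generality of Theorem~\ref{wells}. Let $z_\e:I\to\St$ be measurable and equal to $i$ on $A_{\e,i}$.

\begin{theorem}\label{markov}
In Theorem~\ref{wells}, suppose that the $\mu_\e$ are ergodic and $\#\St\ge2$. Along a further subsequence there are strictly coarsening partitions $\mathcal P_0,\dots,\mathcal P_d$ of $\St$, from the singletons to $\{\St\}$, and times with $\tau^1_\e\to\infty$ and $\tau_\e^{k+1}/\tau_\e^k\to\infty$, such that the following holds for $1\le k\le d$. Under $\mu_\e$, the process
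\[
t\mapsto\text{the block of $\mathcal P_{k-1}$ that contains }z_\e\big(T_\e^{\lfloor t\tau^k_\e\rfloor}x\big)
\]
converges in finite dimensional distributions to a stationary jump Markov process. Its communicating classes form the partition $\mathcal P_k$.
\end{theorem}

If the limit measure has both an absolutely continuous and a singular part, then $\#\St\ge2$. So Theorem~\ref{markov} proves the ``only if'' part of \cite[Question 2]{BK}, along subsequences and with blocks of wells as the states.

\section{The tools}\label{sec:tools}

We use the following classical facts about a piecewise $C^2$ expanding interval map; see \cite{LY} and \cite[Chapters 5 and 8]{BG}. It has at least one and at most finitely many ergodic ACIMs, and every ACIM is a convex combination of them. Each ergodic density has bounded variation, is supported on a finite union of intervals, and is bounded away from zero there. By restriction, every forward invariant finite union of intervals carries an ergodic ACIM.

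\subsection{A growth lemma at all scales}

Put $\Theta=\Lambda/(\lambda-1)$. A \emph{standard pair} is an interval $W\subset I$ with a probability density $\varrho_W$ on it whose logarithm is $\Theta$-Lipschitz. Thus $\varrho_W\le e^\Theta/|W|$. A \emph{standard family} $\G$ is a finite collection of pairs with weights $p_W$ of sum one, and its density is $\sum p_W\varrho_W$. Its \emph{image} is obtained by cutting the pairs at the critical points of $T_\e$ and pushing the pieces forward. By the choice of $\Theta$ this is again a standard family, and its density is obtained by applying $\perron_\e$. We write $\G(u)=\sum p_Wu(|W|)$.

Fix $N$ with $\lambda^N\ge8e^\Theta$, and put $B=4m^Ne^\Theta$. A \emph{cylinder} is a maximal nondegenerate interval of $I$ whose points use the same first $N$ branches of $T_\e$. There are at most $m^N$ cylinders. Let $\Sigma_\e$ consist of their lengths and the numbers $0$ and $1$.

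\begin{lemma}\label{growth}
For every $\e$ there is a standard family $\G_0$ with the following properties. Its successive images $\G_t$, $t\ge0$, have densities within $\e$ of $\phi_\e$ in $L^1$. For all $t$ and all consecutive elements $a<b$ of $\Sigma_\e$,
\[
\sum_{W\in\G_t:\ Ba\le|W|<b}\frac{p_W}{|W|}\le\frac{2(m^N+1)}{b}.
\]
\end{lemma}

\begin{proof}
Take a family $\mathcal H_0$ whose density is a step function within $\e$ of $\phi_\e$. The densities of its images $\mathcal H_t$ are also within $\e$ of $\phi_\e$. In $N$ steps a pair $W$ is cut into its intersections $W_l$ with the cylinders. The piece $W_l$ has relative weight at most $e^\Theta|W_l|/|W|$, and its image has length at least $\lambda^N|W_l|$.

If $\ell$ is the length of the shortest cylinder, there are at most $2+|W|/\ell$ pieces. Hence $\mathcal H_{t+N}(1/x)\le\frac14\mathcal H_t(1/x)+1/\ell$, and $Z=\sup_t\mathcal H_t(1/x)$ is finite. Choose an integer $n\ge NZ$ and put $\G_t=\frac1n\sum_{s=t}^{t+n-1}\mathcal H_s$. For $u_r(x)=\min(1,r/x)$, telescoping gives
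\begin{equation}\label{eq:tele}
\G_t(u_r)-\G_{t+N}(u_r)\le NrZ/n\le r\le r/b .
\end{equation}

Let $r>0$ and $r\ge Ba$. The mean of $u_r$ over the $N$th image of a pair $W$ is at most $1$, and at most
\[
\frac{e^\Theta}{|W|}\sum_l\min\big(|W_l|,r\lambda^{-N}\big).
\]
If $|W|\ge b$, this is at most $m^Nr/b$. If $r\le|W|<b$, then all pieces but two are whole cylinders shorter than $b$, and so have length at most $a$. In that case the mean is at most
\[
\frac{e^\Theta(2r\lambda^{-N}+m^Na)}{|W|}\le\frac{r}{2|W|}=\frac12u_r(|W|).
\]
If $|W|<r$, then $u_r(|W|)=1$ and the mean cannot increase. Therefore
\[
\G_{t+N}(u_r)\le\G_t(u_r)-\frac r2\sum_{r\le|W|<b}\frac{p_W}{|W|}+\frac{m^Nr}{b}.
\]
Combine this with \eqref{eq:tele} and take $r=Ba$, or let $r\downarrow0$ if $a=0$.
\end{proof}

Pass to a subsequence along which there are \emph{scales} $\omega^0_\e=1,\omega^1_\e,\dots,\omega^J_\e$, with $\omega_\e^{j+1}=o(\omega_\e^j)$, such that each positive element of $\Sigma_\e$ is within a constant factor of one of them. By Lemma~\ref{growth} and Markov's inequality there is $B'$ such that, for all small $\delta>0$ and all $\e$ and $t$,
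\begin{equation}\label{eq:scales}
\text{the pairs of $\G_t$ with }|W|\notin\bigcup_j[\delta\omega^j_\e,B'\omega^j_\e]\text{ have total weight at most }C\delta .
\end{equation}

\subsection{The magnified system}

A \emph{marked point} of depth $n\ge0$ is a sequence $x_\e=T_{\e,k_n}\circ\dots\circ T_{\e,k_1}(c_{\e,k})$ with fixed indices. There are countably many. By a diagonal argument we may assume that $(x_\e-y_\e)/\omega^j_\e$ converges in $[-\infty,\infty]$ for all marked points and all $j$.

For $j\ge1$, call two marked points equivalent at scale $j$ if this limit is finite. To each equivalence class attach a copy of $\R$, called a \emph{line}, with the chart $u\mapsto x_\e+\omega^j_\e u$, where $x_\e$ is a chosen representative. The \emph{base point} of the line is $x=\lim x_\e$. For $j=0$ take a single line with the identity chart. Let $X$ be the disjoint union of all the lines.

Read in these charts, $T_\e$ converges to a map $F:X\to X$ that preserves the scale. The convergence is locally $C^1$ away from finitely many critical points. On the line of scale $0$ we have $F=T$. At each other scale, the finitely many lines of the points $c_{\e,k}$ are called \emph{critical}. A critical line splits into two half-lines, each using a single branch, while any other line uses one branch throughout. Where the branch $k$ is used, $F$ is affine with slope $\D T_k(x)$ and takes values in the line of $T_{\e,k}(x_\e)$, whose base point is $T_k(x)$.

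Let $\iota_\e:L^1(X)\to L^1(\R)$ push densities forward by the charts. It is a positive contraction that preserves integrals, and for every $f\in L^1(X)$
\begin{equation}\label{eq:iota}
\Lnorm{\iota_\e f}\to\Lnorm f,\qquad\Lnorm{\perron_\e\iota_\e f-\iota_\e\perron_Ff}\to0 .
\end{equation}
Indeed, by density we may take $f$ continuous, with compact support in finitely many lines and away from the critical points. The parts of $\iota_\e f$ coming from different lines of one scale eventually have disjoint supports. A part of a coarser scale has mass $o(1)$ on the support of a part of a finer scale. This gives the first limit. The second follows from the $C^1$ convergence.

\begin{lemma}\label{compact}
Let $D_\e$ be unions of a bounded number of intervals, let $t_\e\ge0$ be any integers, and put $g_\e=\perron_\e^{t_\e}(1_{D_\e}\phi_\e)$. Along a subsequence, $\Lnorm{g_\e-\iota_\e g}\to0$ for some nonnegative $g\in L^1(X)$.
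\end{lemma}

\begin{proof}
Fix a small $\delta$, and then $n$ with $\lambda^{-n}B'<\delta$. Replacing $\phi_\e$ by the density of $\G_n$, we see that $g_\e$ is within $\e$ of
\[
\sum_{W\in\G_{n+t_\e}}p_W\varrho_W1_{W'},
\]
where each $W'\subset W$ is a union of a bounded number of intervals. Discard the pairs described in \eqref{eq:scales}. Each remaining pair has $|W|\in[\delta\omega^j_\e,B'\omega^j_\e]$ for some $j$.

Discard also those with $j\ge1$ that were not cut during the last $n$ steps. The ancestor in $\G_{t_\e}$ of such a pair has the same weight, and its length lies in $[\Lambda^{-n}\delta\omega_\e^j,\delta\omega_\e^j)$. So by \eqref{eq:scales} their total weight is at most $C\delta$ for small $\e$.

Every pair left with $j\ge1$ has an endpoint at a marked point of depth at most $n$. Lift it to the line of that point at scale $j$, and lift the pairs with $j=0$ to the line of scale $0$. The lifted sum is supported in a compact set independent of $\e$ and has variation at most $C/\delta$. By Helly's theorem there is $g^\delta\ge0$ with $\limsup\Lnorm{g_\e-\iota_\e g^\delta}\le C\delta$ along a subsequence. Now diagonalize over a sequence $\delta\to0$. By \eqref{eq:iota}, $\Lnorm{g^\delta-g^{\delta'}}\le C(\delta+\delta')$, and the limit of the $g^\delta$ is the required $g$.
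\end{proof}

\subsection{A local bound on the variation}

\begin{lemma}\label{variation}
For every open $U\subset\R$ we have $\Var_U\phi_\e\le C\|\phi_\e\|_{L^\infty(U)}$, with $C$ independent of $U$.
\end{lemma}

\begin{proof}
Let $\nu=|\D\phi_\e|$, a finite measure. Let $S$ be the operation that restricts a measure to the noncritical points of $I$ and then pushes it forward by $T_\e$. Differentiating $\phi_\e=\perron_\e\phi_\e$ gives
\begin{equation}\label{eq:diff}
\nu\le\lambda^{-1}S\nu+\Lambda\mu_\e
\end{equation}
away from the at most $2m$ critical values.

Follow the orbit of each critical value until it first lies in $U$ or is critical. Let $Q$ be the set of the points so visited that lie in $U$, and $E$ the set of the others. Then $\#Q\le2m$, and every noncritical point of $E$ is mapped into $E\cup Q$. So, with $Y=\R\setminus(E\cup Q)$, inequality \eqref{eq:diff} gives
\[
\nu|_Y\le\lambda^{-1}S(\nu|_Y+\nu|_Q)+\Lambda\mu_\e .
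\]
Iterating, and using $S\mu_\e=\mu_\e$, we get $\nu|_Y\le\sum_{n\ge1}\lambda^{-n}S^n(\nu|_Q)+C\mu_\e$. Since $U\subset Y\cup Q$, it follows that $\nu(U)\le C(\nu(Q)+\mu_\e(U))$. Both $\mu_\e(U)$ and each jump of $\phi_\e$ in $U$ are at most $\|\phi_\e\|_{L^\infty(U)}$.
\end{proof}

\section{The proof of Theorems \ref{wells} and \ref{criterion}}\label{sec:p12}

\subsection{The wells}

By Lemma~\ref{compact} we may assume that $\Lnorm{\phi_\e-\iota_\e\Phi}\to0$. By \eqref{eq:iota}, $\Phi$ is an $F$-invariant probability density.

We first show that $\Phi$ has compact support. On the line of scale $0$ it vanishes outside $I$. At the other scales, Poincar\'e recurrence shows that a line carrying mass lies on a cycle of lines. This cycle contains a critical line, since otherwise the return map would be a single expanding affine map, with only one recurrent point. A noncritical line has just one successor, so only finitely many lines lie on such cycles. On them $|F(u)|\ge\lambda|u|-C$, so almost every orbit stays in $|u|\le C/(\lambda-1)$.

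Choose a finite union of compact intervals that carries $\Phi$. The part of it that $F$ maps outside has $\Phi$-measure zero, and we may redefine $F$ there to obtain a piecewise expanding self-map. The classical facts then give
\[
\Phi=\sum_{i\in\St}\pi_i\Phi_i,\qquad\pi_i>0,
\]
with $\St$ finite and $\Phi_i$ distinct ergodic densities. The support $A_i$ of $\Phi_i$ is a finite union of intervals of a single scale, and $F(A_i)\subset A_i$ up to a finite set.

Let $A_{\e,i}$ be the image of the interior of $A_i$ under the charts. Remove from it the images of the supports of finer scale, and the part outside $I$. These removals have relative measure $o(1)$. The sets are disjoint for small $\e$, we have $\mu_\e(A_{\e,i})\to\pi_i$, and
\begin{equation}\label{eq:cond}
\Lnorm{\phi_{\e,i}-\iota_\e\Phi_i}\to0 .
\end{equation}
Almost invariance follows from $F(A_i)\subset A_i$ and the convergence of $T_\e$ to $F$. A well of scale $0$ is of type (E).

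Now let $A_i$ have scale $j\ge1$. Let $v(x)$ be the total length of $A_i$ on the lines with base point $x$, and let $K'=\{v>0\}$, a finite subset of $I$. An expanding branch sends inequivalent marked points to inequivalent ones. So $F$ is injective on the part of $A_i$ over $x$ that uses the branch $k$. It multiplies length there by $|\D T_k(x)|$, and maps this part into the part of $A_i$ over $T_k(x)$. Summing over $k$ gives
\[
v\le M_{K'}v,\qquad\text{hence}\qquad\rho(K')\ge1 .
\]
By ergodicity, some closed path passes through all points of $K'$. One of these points is critical, since otherwise the row sums of $M_{K'}$ would be at most $\lambda^{-1}$. So $K'$ lies in a class $K$, and $\rho(K)\ge\rho(K')\ge1$. The well is of type (L), and Theorem~\ref{wells} is proved. \qed

\subsection{The stability criterion}

If (c) holds, there are no localized wells, and Theorem~\ref{wells} applied to each subsequence gives (b). Clearly (b) implies (a).

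Suppose that $K$ is a class with $\rho=\rho(K)\ge1$, and take $v>0$ with $M_Kv=\rho v$. Let $e:x\to y$ be an edge inside $K$, given by the branch $k$. Let $J_e$ be an interval of length $w_ev(y)/\rho$ with one endpoint at $0$, on a side for which $x+\e J_e\subset Z_k$ when $\e$ is small. The union $J_x$ of the $J_e$ over the edges from $x$ to $K$ is an interval of length $v(x)$. The interval $\D T_k(x)J_e$ has length $v(y)/\rho\le v(y)$, so we can choose $b_e$ with $b_e+\D T_k(x)J_e\subset J_y$.

For each such edge, add to $T_k$ an affine function multiplied by a fixed bump function that equals $1$ near $x$ and vanishes near the other points of $K\cup\Cr$. Choose the affine function so that
\[
T_{\e,k}(x+\e u)=y+\e\big(b_e+\D T_k(x)u\big)\qquad\text{for }u\in\partial J_e .
\]
Its coefficients are $O(\e)$. Keep the critical points fixed. Each endpoint of $Z_k$ either keeps its image or is mapped into some $y+\e J_y\subset I$. So $T_\e$ maps $I$ into itself and satisfies (A1). By monotonicity, $\bigcup_{x\in K}(x+\e J_x)$ is forward invariant. It carries an ACIM, and all limits of these measures are carried by $K$. So (a) fails.

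At a turning point $x\in K$ the two edges have the same endpoint and give the same interval $\D T_k(x)J_e$. If we choose the same $b_e$ for both, $T_\e$ is continuous at $x$. \qed

\section{The proof of Theorem \ref{weights}}\label{sec:p3}

By Theorem~\ref{criterion} we may assume that $\Or_*\neq\emptyset$. Let $\Delta(x)=\operatorname{dist}(x,\Or_*)$, $V=\{\Delta<r\}$ and $V'=\{\Delta<2r\}$, as subsets of $\R$. Fix $r>0$ so small that, for small $\e$, the map $T_\e$ is continuous on $V'$ and satisfies $\Delta(T_\e x)\ge\lambda\Delta(x)-d_\e$ there. Then, for small $\e$,
\begin{equation}\label{eq:repel}
\Delta(T_\e x)\ge\sqrt\lambda\,\Delta(x)\qquad\text{if }r_\e/2\le\Delta(x)<2r .
\end{equation}
Since $\mu_\e$ is not trapped, \eqref{eq:repel} implies that $\sigma_\e=\|\phi_\e\|_{L^\infty(V^c)}$ is positive.

\subsection{The density of the escaping mass}

\begin{lemma}\label{exit}
$\|\phi_\e\|_{L^\infty(\Omega_\e)}\le C\sigma_\e$.
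\end{lemma}

\begin{proof}
Fix $0<\theta\le\frac12$ with $(1+\theta)/(1-\theta)<\sqrt\lambda$. For $y\in V\cap\Omega_\e$, let $Y$ be the open interval with centre $y$ and radius $\theta\Delta(y)$, and let
\[
Y_n=\{x:\ x,\dots,T_\e^{n-1}x\in V',\ T_\e^nx\in Y\},\qquad n\ge0 .
\]
By \eqref{eq:repel} these open sets are pairwise disjoint and lie in $\{\Delta\le\frac32\Delta(y)\}$, a compact subset of $V'$. In particular $\sum_n|Y_n|\le C\Delta(y)$.

Let $W$ be a component of $Y_n$ with $y\in T_\e^nW$. By continuity $T_\e^n(\partial W)\subset\partial Y$, so $|T_\e^nW|\ge\theta\Delta(y)$. The intervals $T_\e^lW\subset Y_{n-l}$, $0\le l<n$, are disjoint. Hence each critical point lies in at most one of them, and $T_\e^n|_W$ has at most $2^m$ monotone pieces. For the same reason, the oscillation of $\log|\D T_\e^n|$ on $W$ is at most $\Var_{V'}\log|\D T_\e|\le C$. So the preimages of $y$ in $W$ contribute at most $C|W|/\Delta(y)$ to the following sum, and for almost every $y$
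\begin{equation}\label{eq:green}
\sum_{n\ge0}\ \sum_{x\in Y_n,\ T_\e^nx=y}|\D T_\e^n(x)|^{-1}\le C .
\end{equation}
By ergodicity $\mu_\e$-almost every orbit leaves $V$. Iterating the invariance equation therefore gives
\[
1_V\phi_\e=\sum_{n\ge0}(1_V\perron_\e)^n\big(1_V\perron_\e(1_{V^c}\phi_\e)\big).
\]
Since $\perron_\e(1_{V^c}\phi_\e)\le m\sigma_\e$, the lemma follows from \eqref{eq:green}.
\end{proof}

\subsection{Convergence away from the confining orbits}

By Lemmas~\ref{variation} and~\ref{exit}, the functions $f_\e=\sigma_\e^{-1}1_{\Omega_\e}\phi_\e$ have uniformly bounded variation on $\R$. Any subsequence has a further subsequence along which $f_\e\to f$ in $L^1$ and $|\D f_\e|$ converges weakly to a finite measure $\nu$. No edge leads out of $\Or_*$, so near each point outside $\Or_*$ we have $f_\e=\perron_\e f_\e$ for small $\e$. Hence $f=\perron f$, and $f=c\phi$ for some $c\ge0$ by (A2).

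For $y\in I$ put
\[
\overline f(y)=\lim_{s\downarrow0}\limsup_{\e\to0}\operatorname*{ess\,sup}_{|x-y|<s}f_\e(x),\qquad
\underline f(y)=\lim_{s\downarrow0}\liminf_{\e\to0}\operatorname*{ess\,inf}_{|x-y|<s}f_\e(x).
\]
Then $\underline f(y)\le c\phi(y\pm)\le\overline f(y)$. Comparing $f_\e$ with its average over $(y-s,y+s)$ shows that $\zeta:=\overline f-\underline f$ satisfies $\zeta(y)\le2\nu(\{y\})$. Thus $\sum_y\zeta(y)<\infty$. The invariance equation gives
\begin{equation}\label{eq:sub}
\overline f(y)\le\sum_{e:x\to y}w_e\overline f(x)\qquad\text{for }y\notin\Or_* .
\end{equation}
If $y\notin P$, then the points $x$ in this sum are neither critical nor in $P$, so the reverse inequality holds for $\underline f$. Subtracting and summing over $y$ gives $\sum_{y\notin P}\zeta(y)\le\lambda^{-1}\sum_{x\notin P}\zeta(x)$. Therefore
\begin{equation}\label{eq:offP}
\overline f(y)=\underline f(y)=c\phi(y\pm)\qquad\text{for }y\notin P .
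\end{equation}

We claim that $c>0$. Suppose that $c=0$. Then $\overline f=\zeta$ is summable and vanishes off $P$. Let $K$ be the finite set of points of $P\setminus\Or_*$ that lie in $\Cr$ or from which $\Cr$ can be reached. Every closed path in $K$ lies in a class that is not confining, so $\rho(K)<1$. An edge into $K$ starts in $K$ or outside $P$. So \eqref{eq:sub} gives $\overline f|_K\le M_K^{\mathsf T}\,\overline f|_K$, and $\overline f=0$ on $K$. In particular $\overline f=0$ on $\Cr\setminus\Or_*$. Summing \eqref{eq:sub} now gives
\[
\sum_{y\notin\Or_*}\overline f(y)\le\lambda^{-1}\sum_{x\notin\Or_*}\overline f(x),
\]
so $\overline f=0$ off $\Or_*$. But $\|f_\e\|_{L^\infty(V^c)}=1$, so $\overline f\ge1$ somewhere on the compact set $I\setminus V$. This proves the claim.

It follows that $\alpha_\e/\sigma_\e=\int f_\e\to c>0$. As the subsequence was arbitrary, we obtain along the whole sequence the first limit in \eqref{eq:weights}, the bound
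\begin{equation}\label{eq:var}
\Var(1_{\Omega_\e}\phi_\e)\le C\alpha_\e,
\end{equation}
and, by \eqref{eq:offP},
\begin{equation}\label{eq:unif}
\|\alpha_\e^{-1}\phi_\e-\phi\|_{L^\infty(Y_\e)}\to0\qquad\text{if the sets $Y_\e$ shrink to a point }y\notin P .
\end{equation}

\subsection{The mass near the orbits}

The function $n_{\e,j}$ vanishes outside $H_\e=(I\cap T_\e^{-1}U_\e)\setminus U_\e$. Let $x_\e\in H_\e$ converge to $x$ along a subsequence, all using the branch $k$. Then $T_k(x)\in\Oh$. If $x$ were in $\Oh$, we would have $|x_\e-x|>r_\e$, and so $|T_\e x_\e-T_k(x)|\ge\lambda r_\e-d_\e>r_\e$. This is impossible, because $T_\e x_\e\in U_\e$ and $T_\e x_\e\to T_k(x)$. So the sets $H_\e$ shrink to a subset of $H$, and \eqref{eq:unif} applies to them.

For small $\e$ we have $\mu_\e(I\setminus U_\e)>0$, by the $L^1$ convergence just proved. Kac's formula for the ergodic measure $\mu_\e$ gives
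\[
\mu_\e(U_{\e,j})=\int_{H_\e}n_{\e,j}\,\phi_\e\,dx .
\]
Together with \eqref{eq:unif} this is the second part of \eqref{eq:weights}. Since $\phi$ is bounded away from zero on its support, \eqref{eq:unif} also gives $\phi\le2\phi_\e/\alpha_\e$ on $H_\e$ for small $\e$. So $R_{\e,j}$ is finite.

If $G_{\e,j}=O(R_{\e,j})$, summing the masses gives $\alpha_\e(1+\sum_jR_{\e,j})\to1$. Finally, $T_\e$ maps a small neighbourhood of $x\in\Or_j$ into a small neighbourhood of $Tx$. So any weak limit of $\mu_\e$ gives $Tx$ at least as much mass as $x$, and its atoms along $\Or_j$ are equal. This proves \eqref{eq:formula}. \qed

\section{The proof of Theorem \ref{closed}}\label{sec:p4}

Since $h_0=\rho(\Or)^{-p}$, case (II) follows from Theorem~\ref{criterion}. Let $h_0\le1$, so that $\Oh=\Or_*=\Or$, and write $g_\e=T_\e^p$. As in \cite{BK}, define the box $\B=[a_1,a_2]$, where $a_1$ is the fixed point of $g_\e$ just to the left of $a_\e$ and $a_2$ is its other preimage near $a_\e$. We have $|\B|=O(\xi_\e)=O(d_\e)$, so $\B\subset U_\e$. Points near $a$ but outside $\B$ are mapped by $g_\e$ to the left of $\B$, and then move away until they leave $U_\e$. Put
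\[
E_\e=\B\setminus g_\e^{-1}\B,\qquad\eta_\e=|E_\e|/|\B| .
\]

\subsection{The balance of flows}

Suppose that $\mu_\e$ is trapped. The longest component of its support near $a$ contains $a_\e$, as otherwise $g_\e$ would expand it. So the orbit of $a_\e$ stays in $U_\e$, which forces $\eta_\e=0$.

Now consider a sequence of measures that are not trapped, and put $\psi_\e=\perron_\e^p(1_{\Omega_\e}\phi_\e)$. On $\B$ we have
\begin{equation}\label{eq:box}
\phi_\e=\perron_\e^p(1_\B\phi_\e)+\psi_\e .
\end{equation}
By (A4), the points $y\ne a$ with $T^py=a$ are not in $P$, and $T^p$ is smooth near them. The invariance equation just to the right of $a$ gives $\sum_y\phi(y)/|\D T^p(y)|=\phi(a+)$. So by \eqref{eq:unif}, $\psi_\e=\alpha_\e(\phi(a+)+o(1))$ uniformly on $\B$. Integrating \eqref{eq:box} over $\B$,
\begin{equation}\label{eq:flux}
\mu_\e(E_\e)=\alpha_\e\big(\phi(a+)+o(1)\big)|\B| .
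\end{equation}
In particular $\eta_\e>0$. Thus, for small $\e$, the measure $\mu_\e$ is trapped exactly when $\eta_\e=0$.

We continue with the case $\eta_\e>0$. Both branches of $g_\e|_\B$ then cover $\B$, so \eqref{eq:box} and \eqref{eq:var} give $\Var_\B\phi_\e\le\lambda^{-1}\Var_\B\phi_\e+C$, where the variation is taken on the interior. Hence $\Var_\B\phi_\e\le C$, and
\begin{equation}\label{eq:out}
\mu_\e(E_\e)=\eta_\e\big(\mu_\e(\B)+O(|\B|)\big).
\end{equation}

Next we show that $p\,\mu_\e(\B)=1-\alpha_\e+o(1)$. The $p$ components of $U_\e$ have asymptotically equal masses. So it suffices to show that, along any subsequence given by Theorem~\ref{wells}, a localized well $A$ has mass $o(1)$ near $a$ outside $\B$. Let $A^-$ and $A^+$ be its parts near $a$ to the left and to the right of $\B$. The map $g_\e$ sends each of them injectively to the left of $\B$. Almost invariance gives $\lambda|A^\pm|\le|A^-|+o(|A|)$, and so $|A^\pm|=o(|A|)$. The magnified densities converge in $L^1$, so $\mu_\e(A^\pm)\to0$.

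Combining this with \eqref{eq:flux} and \eqref{eq:out}, we obtain
\begin{equation}\label{eq:balance}
\frac{\eta_\e}{|\B|}\big(1-\alpha_\e+o(1)\big)=p\,\alpha_\e\big(\phi(a+)+o(1)\big).
\end{equation}

\subsection{The size of the hole}

Let $\ell(z)$ be the length of the interval around $a_\e$ on which $g_\e\ge g_\e(a_\e)-z$. Inverting the Taylor expansions of the two branches gives, as $z,\e\to0$,
\[
\ell(z)=z/h_\e+(\gamma+o(1))z^2 .
\]
For $z=g_\e(a_\e)-a_1$ we have $|\B|=\ell(z)$ and $|E_\e|=\ell\big((z-\ell(z))^+\big)$.

If $h_0<1$, then $\eta_\e=0$ for small $\e$. So $\mu_\e$ is trapped, and (I) follows.

Let $h_0=1$. From $z=\xi_\e+(a_\e-a_1)$ and $a_\e-a_1\sim z/s_-$ we get $z\sim s_+\xi_\e$. Therefore
\[
\frac{\eta_\e}{|\B|}=(1+o(1))\left(\frac{1-1/h_\e}{z}-\gamma+o(1)\right)^+\longrightarrow(L-\gamma)^+ .
\]
Along the values of $\e$ with $\eta_\e>0$, (III) now follows from \eqref{eq:balance} and \eqref{eq:weights}. If $\eta_\e=0$ infinitely often, then $(L-\gamma)^+=0$, and the corresponding measures are trapped and converge to $\delta_\Or$, as required. \qed

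\section{The proof of Theorem \ref{markov}}\label{sec:p5}

\subsection{Loss of memory}

Define stochastic matrices by $\Pi_\e(t)_{ij}=\int_{\{z_\e=j\}}\perron_\e^t\phi_{\e,i}$. We claim that
\begin{equation}\label{eq:closure}
\Lnorm{\perron_\e\phi_{\e,i}-\phi_{\e,i}}\to0,\qquad
\sup_{t\ge0}\Big\|\perron_\e^t\phi_{\e,i}-\sum_j\Pi_\e(t)_{ij}\phi_{\e,j}\Big\|_1\to0 .
\end{equation}
The first limit follows from \eqref{eq:iota} and \eqref{eq:cond}. For the second, take any subsequence and any times $t_\e$, and put $g_\e=\perron_\e^{t_\e}\phi_{\e,i}$. By Lemma~\ref{compact} we may assume that $\Lnorm{g_\e-\iota_\e g}\to0$. As $\perron_\e$ is a contraction, the first limit gives $\Lnorm{\perron_\e g_\e-g_\e}\to0$, so $\perron_Fg=g$. Also $g_\e\le\phi_\e/\mu_\e(A_{\e,i})$, so $g\le\Phi/\pi_i$ by \eqref{eq:iota}. Hence $g$ is a linear combination of the ergodic densities $\Phi_j$. Integration over $\{z_\e=j\}$ identifies the coefficients, and the claim follows.

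By \eqref{eq:closure}, uniformly in $s$ and $t$,
\begin{equation}\label{eq:semi}
\Pi_\e(t+1)=\Pi_\e(t)+o(1),\qquad\Pi_\e(s+t)=\Pi_\e(s)\Pi_\e(t)+o(1).
\end{equation}
By induction on $n$ we also have, uniformly in $0\le t_0\le\dots\le t_n$,
\begin{equation}\label{eq:fdd}
\mu_\e\big(z_\e\circ T_\e^{t_l}=i_l,\ 0\le l\le n\big)=\pi_{i_0}\prod_{l=1}^n\Pi_\e(t_l-t_{l-1})_{i_{l-1}i_l}+o(1).
\end{equation}

\subsection{The time scales}

Use the maximum row sum norm, and let $\tau=\tau^1_\e$ be the first $t$ with $\|\Pi_\e(t)-\mathrm{Id}\|\ge\frac12$. It is finite: by ergodicity the Ces\`aro means of $\Pi_\e(t)$ converge to a matrix of rank one, whose distance from $\mathrm{Id}$ is at least $1$. By \eqref{eq:semi}, $\tau\to\infty$ and $\|\Pi_\e(\tau)-\mathrm{Id}\|\to\frac12$. For $0\le t\le\tau$ put
\[
Y(t)=\log\Pi_\e(t)-\frac t\tau\log\Pi_\e(\tau).
\]
The principal logarithm is additive on commuting matrices within $\frac12$ of $\mathrm{Id}$. So \eqref{eq:semi} and compactness give $\|Y(s+t)-Y(s)-Y(t)\|\le\delta_\e$ for $s+t\le\tau$, with $\delta_\e\to0$.

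We use Hyers' doubling argument. Let $y$ be the maximum of $\|Y\|$. Since $Y(\tau)=0$, there is $t\le\tau/2$ with $\|Y(t)\|\ge y-\delta_\e$. Then $y\ge\|Y(2t)\|\ge2y-3\delta_\e$, so $y\le3\delta_\e$.

Along a subsequence $\log\Pi_\e(\tau)\to Q\ne0$. Then $\Pi_\e(\lfloor t\tau\rfloor)\to e^{tQ}$ uniformly on $[0,1]$, and hence locally uniformly on $[0,\infty)$ by \eqref{eq:semi}. The matrices $e^{tQ}$ are stochastic and preserve the positive vector $\pi$. So $Q$ generates a jump process without transient states, and \eqref{eq:fdd} proves the theorem for $k=1$. Since $Q\ne0$, the partition $\mathcal P_1$ into communicating classes is strictly coarser than $\mathcal P_0$.

Merge the wells in each block $b$ of $\mathcal P_1$, and let $\phi_{\e,b}$ be the conditional density on the merged well. If $u_\e/\tau\to\infty$ slowly enough, then $\perron_\e^{u_\e}\phi_{\e,i}=\phi_{\e,b}+o(1)$ in $L^1$ for $i\in b$. So, uniformly in $t$,
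\[
\perron_\e^t\phi_{\e,b}=\perron_\e^{u_\e}\perron_\e^t\phi_{\e,b}+o(1),
\]
and by \eqref{eq:closure} the right side is within $o(1)$ of a convex combination of the merged densities. Thus \eqref{eq:closure} holds for the merged wells, and the argument can be repeated until one block is left. The transition matrices of the merged wells tend to $\mathrm{Id}$ uniformly for $t\le C\tau$, whatever $C$ is. Hence $\tau_\e^2/\tau_\e^1\to\infty$, and likewise at the later steps. \qed

\section{Examples}\label{sec:ex}

\subsection{Curvature changes the limit}\label{sec:curv}

Let $u=x-\frac12$, and put
\[
T_\e(x)=\tfrac12+\e-2|u|-\tfrac52u^2
\]
on the interval where this is nonnegative. For $\e=0$ that interval is $[0.3,0.7]$. Complete $T_\e$ to a continuous W-shaped map by two affine branches with $T_\e(0)=T_\e(1)=1$.

For small $\e\ge0$, an interval $J$ containing at most one turning point satisfies $|T_\e J|\ge|J|+\frac58|J|^2$. So every interval eventually covers a middle branch, and then all of $I$. Hence $T_\e$ has a unique ACIM, which is mixing and has full support. The outer turning points are mapped to $0$ and then to the fixed point $1$. The family satisfies (A0)--(A4), and also conditions (C0)--(C6) of \cite{BK}.

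Here $h_\e=1$ for all $\e$, so case (I) of \cite[Theorem 1]{BK} would give the limit $\delta_{1/2}$. However, the box is not invariant. Its half-width $w$ solves $w+\frac52w^2=\e$, so the tip of the graph overshoots it by $\frac52w^2$. In Theorem~\ref{closed} we have $L=0$ and $\gamma=-\frac58$, and the limit is the nontrivial combination with
\[
\frac{\alpha}{1-\alpha}=\frac{5}{8\,\phi(\frac12+)} .
\]

\subsection{Without continuity the weights are not local}\label{sec:nonlocal}

Let $a=\frac13$, $b=\frac23$ and $w=\frac1{100}$. Put
\[
T(x)=b-\tfrac43|x-a|\ \text{ on }[a-w,a+w],\qquad T(x)=a+\tfrac43(x-b)\ \text{ on }[b-w,b).
\]
Divide the rest of $I$ into intervals, with $a-\frac43w$ and $b-\frac43w$ among the division points, and let $T$ map each of them affinely and increasingly onto $I$. This Markov map has a unique ACIM $\mu$, of full support. Its classes are $\{0\}$, $\{1\}$ and $K=\{a,b\}$. Only $K$ is confining, with $\rho(K)^2=\frac98$, and $T$ is discontinuous at $b$.

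For $0<\eta<1$, define $T_{\e,\eta}$ by adding $\eta\e$ to the two branches at $a$ and $\e$ to the branch on the left of $b$. In the coordinate $u=(x-a)/\e$, the second iterate is
\[
u\mapsto1+\tfrac43\eta-\tfrac{16}9|u|\in[-1,1]\qquad\text{for }\tfrac34\eta<|u|\le1,
\]
while it sends the hole $|u|<\frac34\eta$ into the subinterval $[0,C\eta\e]$ of $I$.

For fixed $\eta$ there is no localized well. At a scale $\omega_\e$ with $\e=o(\omega_\e)$, the lines of $a$ and $b$ are exchanged, and the return map $u\mapsto-\frac{16}9|u|$ has no invariant density. At a scale $\omega_\e=O(\e)$, the support of a well cannot contain a critical point of $F$ in its interior, since a set of positive measure would then be mapped to lines with base point $0$. So $F$ expands the longest component of the support, which is impossible. By Theorem~\ref{wells}, all ACIMs of $T_{\e,\eta}$ converge to $\mu$. By a diagonal argument the same is true for $T_\e=T_{\e,\eta_\e}$ if $\eta_\e\to0$ slowly enough.

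Now let $x\mapsto sx$ be the first branch. Let $\chi\ge0$ be a bump function with $\chi(0)=1$, supported in an arbitrarily small fixed neighbourhood of $0$. Choose $n_\e\to\infty$ with $(2s)^{n_\e}\eta_\e\to0$. By the intermediate value theorem there is $0<\beta_\e\le s^{1-n_\e}$ such that the $n_\e$th iterate of $x\mapsto sx+\beta_\e\chi(x)$ sends $0$ to $a$. Let $\widetilde T_\e$ be $T_\e$ with this new first branch. It returns $[0,C\eta_\e\e]$ into $[a,a+\e]$ after $n_\e$ steps. So $\widetilde T_\e$ has a forward invariant finite union of intervals of total length $o(1)$, which carries an ergodic ACIM $\widetilde\mu_\e$.

By Theorem~\ref{wells}, every limit of $\widetilde\mu_\e$ is carried by $K$. Yet $\widetilde\mu_\e$ is not carried by a small neighbourhood of $K$, since it would then be an ACIM of $T_\e$. The two families coincide near $K$ and near its preimages, and both have ergodic ACIMs that are not trapped. One limit is $\mu$ and the other is singular. Hence no formula in terms of local data can replace \eqref{eq:formula} when (A3) is dropped.

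\section{Conclusions and questions}\label{sec:con}

Theorems~\ref{wells}, \ref{criterion} and~\ref{markov} place no condition on the critical orbits. The formula \eqref{eq:formula} for the weights needs (A3), which cannot be removed by Section~\ref{sec:nonlocal}. It also needs $G_{\e,j}=O(R_{\e,j})$. When this fails, for instance because $\phi$ vanishes on $H$, we obtain only \eqref{eq:weights}.

Theorem~\ref{markov} concerns the positions of the process at finitely many times. In their setting, Theorems~2 and~3 of \cite{BK} also describe the successive jump times and the diffusion coefficient, and we have not extended those statements.

\begin{question}
In the setting of Theorem~\ref{markov}, does the diffusion coefficient of a Lipschitz observable, divided by $\tau_\e^d$, converge to that of the induced observable for the slowest jump process?
\end{question}

\end{document}
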